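\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\N}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\im}{Im}

\title[3D cubic NLS with point interaction]{Local well-posedness in the energy space for the 3D cubic NLS with point interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct point interactions for the focusing cubic Schr\"odinger equation in $\R^3$, although the cube of the Green function is not locally integrable. Every positive singular radial solution of $\Delta U+U^3=0$ defines a boundary condition at the origin. We prove that the corresponding Cauchy problem is locally well posed in a nonlinear energy space, that the mass and a renormalized energy are conserved, and that small solutions are global. As a consequence, every nonzero $H^1$ datum for the usual cubic NLS has a continuum of mass-conserving solutions in the critical spaces $B^{1/2}_{2,\rho}$, $\rho>2$. We also find self-similar solutions which collapse at the defect.
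\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the Cauchy problem
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\Delta u+|u|^2u=0,\qquad x\in\R^3\setminus\{0\},\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
with a point interaction at the origin. This means that $u$ may be singular at $x=0$, and that the singularity is governed by a boundary condition. Physically, \eqref{NLS} is the mean-field equation of an attractive Bose gas, and the boundary condition represents an impurity of negligible range. For the linear equation the self-adjoint conditions are classical \cite{AGHH}. Near the origin they read
\begin{equation}\label{lin}
u=\phi+q\Big(\frac1{4\pi|x|}+\alpha\Big),\qquad \phi\in H^2,\quad \phi(0)=0,\quad q\in\C .
\end{equation}

In two dimensions the singularity is logarithmic, and any power $|u|^{p-1}u$ can be added to the linear model. Well-posedness was proved by Cacciapuoti, Finco and Noja \cite{CFN} in the operator domain, and by Fukaya, Georgiev and Ikeda \cite{FGI} and Forcella and Georgiev \cite{FG} in the energy space. Blow-up was obtained in \cite{FN,FG}.

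In three dimensions only low powers have been treated: $p<3/2$ in the operator domain \cite{CFN}, and $p<2$ in the energy space (see \cite[Section 1]{FOR}). The obstructions are not technical. For $p\ge2$ the potential energy of $|x|^{-1}$ is infinite. Boni, Noja and Scandone \cite{BNS} showed that for $2\le p<3$ the regular part of a singular stationary solution is unbounded, so that \eqref{lin} cannot be imposed. For $p=3$ the nonlinearity of $|x|^{-1}$ is not even locally integrable. It is asked in \cite{BNS} whether the framework of point interactions can be extended to singularities which are not of Green type.

We show that the cubic equation does have point interactions. The harmonic functions in \eqref{lin} have to be replaced by solutions of the nonlinear stationary equation. We call \emph{profile} a positive, radial, unbounded solution of $\Delta U+U^3=0$ in a small punctured ball. Profiles form a one-parameter family modulo dilations, and all of them satisfy
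\[
U(x)\sim |x|^{-1}\big(2\log(1/|x|)\big)^{-1/2}\quad\text{as }x\to0
\]
(see \cite{Av} and Section \ref{sec:tools}). For $\alpha=0$, the singular parts in \eqref{lin} are generated from $|x|^{-1}$ by phase rotations and by the scaling $u\mapsto\Lambda^au(\Lambda x)$, $a\neq1$. We generate ours from $U$, using the scaling of \eqref{NLS}.

Thus in Section \ref{sec:tools} we define compactly supported functions $\G_q$, $q\in\C$. We have $\G_0=0$, and for $q\ne0$ the function $\G_q$ agrees near the origin with $e^{i\theta}\Lambda U(\Lambda x)$, each pair $(e^{i\theta},\Lambda)$ occurring once. The energy space is
\[
H^1_U=\{u=\phi+\G_q:\ \phi\in H^1(\R^3),\ q\in\C\},\qquad \|u\|_U:=\|\phi\|_{H^1}+|q| ,
\]
with the topology of $H^1\times\C$. It contains $H^1$, but it is not a vector space. Both terms of the usual energy are infinite when $q\neq0$. The renormalized energy is
\begin{equation}\label{ren}
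E(u)=\lim_{\rho\to0}\Big\{\int_{|x|>\rho}\Big(\frac{|\nabla u|^2}2-\frac{|u|^4}4\Big)dx-\frac1\rho\int_{S^2}\Big(\frac{|v|^2}2-\Gamma(v)\Big)\Big|_{v=\rho u(\rho\omega)}d\omega\Big\},
\end{equation}
where $\Gamma(v)=|v|^4/4+O(|v|^6)$ is determined near $0$ by $U$. On $H^1$ this is the usual energy.

Set $\gamma=1/8$, and let $C^\gamma$ be the space of bounded H\"older functions on $\R^3$. A \emph{solution with point interaction $U$} on an interval $I$ is a distributional solution $u=\phi+\G_q\in C(I;H^1_U)$ of \eqref{NLS} such that
\begin{equation}\label{BC}
\phi\in L^2_{\rm loc}(I;C^\gamma),\qquad \phi(t,0)=0\quad\text{for a.e. }t .
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm-lwp}
Let $U$ be any profile and $u_0\in H^1_U$. Then:

\smallskip\noindent (i) there is a unique maximal solution $u\in C((-T_{\min},T_{\max});H^1_U)$ of \eqref{NLS} with point interaction $U$, and $T_{\min},T_{\max}>0$;

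\smallskip\noindent (ii) the mass $M(u)=\|u\|_{L^2}^2$ and the energy $E(u)$ are conserved;

\smallskip\noindent (iii) if $T_{\max}<\infty$, then $\|u(t)\|_U\to\infty$ as $t\nearrow T_{\max}$, and likewise for $T_{\min}$;

\smallskip\noindent (iv) if $u_0^n\to u_0$ in $H^1_U$ and $I\subset(-T_{\min},T_{\max})$ is a compact interval, then for large $n$ the solutions $u^n$ exist on $I$, and $u^n\to u$ in $C(I;H^1_U)$;

\smallskip\noindent (v) if $\|u_0\|_U$ is small enough, the solution is global.
\end{theorem}

To our knowledge, this is the first Cauchy theory for the three-dimensional cubic equation with a point interaction. The focusing sign is needed for profiles to exist, since isolated singularities of $\Delta U=U^3$ are removable \cite{BV}.

The proof cannot be a perturbation of a fixed self-adjoint operator, as in \cite{CFN,FGI,FG}. The linearized equation has a potential of Hardy type, and its form domain moves with $q(t)$. We rely on three ideas.

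\smallskip\noindent (i) Near the origin the renormalized energy is a perfect square, in the manner of Bogomolny. The square is built from the centre manifold of the radial equation.

\smallskip\noindent (ii) The singular part $|x|\G_q$ varies slowly with $\log|x|$. We treat the difference of two such parts as an unknown function of $(t,|x|)$, and prove a smoothing estimate with weights adapted to the scale $|x|\sim|\tau|^{-1/2}$, where $\tau$ is the time frequency.

\smallskip\noindent (iii) We apply this estimate to $u(t+h)-u(t)$, in the spirit of Kato's use of time derivatives. This recovers \eqref{BC} from the energy bound alone. Existence then follows from the compactness scheme of \cite[Chapter 3]{Caz}.

\medskip
The singularity of $U$ is too weak to produce a Dirac mass. Our solutions therefore solve the \emph{usual} cubic NLS on all of $\R^3$, which leads to our second result.

\begin{theorem}\label{thm-nonuniq}
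For every $u_0\in H^1(\R^3)\setminus\{0\}$ there are $T>0$ and a continuum of distinct solutions of $i\partial_tu+\Delta u+|u|^2u=0$ in $\mathcal D'((0,T)\times\R^3)$, with $u(0)=u_0$, such that
\[
u\in C([0,T];L^3\cap B^{1/2}_{2,\rho})\quad\text{for every }\rho>2 .
\]
Each is locally in $H^1$ away from one point, has constant mass, and satisfies $\partial_t|u|^2+2\operatorname{div}\im(\bar u\nabla u)=0$ on all of $\R^3$. If $\|u_0\|_{L^2}\|\nabla u_0\|_{L^2}$ is small, they are global.
\end{theorem}

Uniqueness without auxiliary spaces was first studied systematically by Kato \cite{Kato}. Luo and Zheng \cite{LZ} recently proved it for the cubic equation in the critical space $\dot H^{1/2}=\dot B^{1/2}_{2,2}$. Theorem \ref{thm-nonuniq} shows that the index $\rho=2$ cannot be increased, although a small data theory exists up to $\rho=\infty$ \cite{Pl}. For the heat equation, Ni and Sacks \cite{NS} and Terraneo \cite{Te} used the same stationary singularity to obtain non-uniqueness from singular data. For NLS, non-uniqueness of very rough solutions on the circle is known by other methods \cite{Ch,Pe}.

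Finally, the defect can cause collapse at arbitrarily small amplitude. Below, $K$ is the renormalized kinetic energy defined in \eqref{DK}.

\begin{theorem}\label{thm-blowup}
For every small $c>0$ there are a profile $U$, a number $\mu\in(-c^2,0)$ and a radial function $Q$, with $|x||Q(x)|\le Cc$, such that
\[
u(t,x)=(-t)^{-\frac12+i\mu}\,Q\big(x/\sqrt{-t}\big),\qquad t<0,
\]
solves the equation in \eqref{NLS}, has the form $\phi+\G_q$ with $\phi(t)\in\dot H^1$, and satisfies \eqref{BC}. As $t\nearrow0$ we have $u(t,x)\to c|x|^{-1+2i\mu}$ for $x\neq0$, and $K(u(t))=K_0(-t)^{-1/2}$ with $0<K_0<\infty$.
\end{theorem}

Related self-similar solutions were found by Holmer and Liu \cite{HL} for a point nonlinearity, and by Donninger and Sch\"orkhuber \cite{DS} for the regular cubic equation. Like theirs, ours have infinite mass, so they lie outside $H^1_U$. We do not obtain a virial blow-up criterion in $H^1_U$. The usual argument uses multiplication by constants, which does not preserve this space.

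\section{Preliminary tools}\label{sec:tools}

We write $r=|x|$, denote by $B_\rho$ the ball of radius $\rho$, and identify $\C$ with $\R^2$. We fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. We also fix
\[
\sigma=9/16,\qquad \nu=\sigma/2 .
\]
The letter $C$ denotes absolute constants. Constants $C_R$ may depend on $R$ and $U$, and those in $\lesssim$ may depend on $U$. None depends on the parameters $\e,\lambda,T$ introduced below. In powers $T^c$, $c$ is a positive absolute constant.

\subsection{Singular profiles}
Let $U$ be a profile, $V=rU$ and $s=\log(1/r)$. Then $V_{ss}+V_s+V^3=0$. Since $V_s^2/2+V^4/4$ decreases, $(V,V_s)\to0$ as $s\to\infty$. The eigenvalues at the origin are $0$ and $-1$. By the centre manifold theorem \cite{Carr}, there are two possibilities for a nonzero orbit. Either it lies on the stable manifold, so that $V=O(r)$, or it is exponentially close to a nonzero solution of a reduced equation $V_s=-V^3+O(V^5)$. Up to sign, profiles are the orbits of the second kind. Hence
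\begin{equation}\label{beta}
rV'=\beta(V),\qquad \beta(1-\beta')=v^3,\qquad \beta(v)\sim v^3\quad(v\to0^+).
\end{equation}

\begin{lemma}
The function $\beta$ extends to a smooth odd function near $0$.
\end{lemma}

\begin{proof}
For each $k$, solving \eqref{beta} formally gives an odd polynomial $\beta_k=v^3+3v^5+\cdots$ with $\beta_k(1-\beta_k')=v^3+O(v^{k+3})$. The difference $y=\beta-\beta_k$ solves
\[
y'=\frac{v^3}{\beta\beta_k}\,y+e_k(v),
\]
where $e_k$ is smooth and $O(v^k)$. The coefficient of $y$ is comparable to $v^{-3}$. So large multiples of $\pm v^k$ are barriers as $v$ decreases, and $y=O(v^k)$. Differentiating the equation gives inductively $y^{(j)}=O(v^{k-3j})$ for $k$ large in terms of $j$. Since $k$ is arbitrary, the claim follows.
\end{proof}

For a small $\delta>0$ define
\[
b(v)=\frac v{|v|}\int_0^{|v|}\chi\Big(\frac s{2\delta}\Big)\beta'(s)\,ds,\qquad v\in\C .
\]
Then $b=\nabla\Gamma$ for a smooth radial function $\Gamma$ with $\Gamma(0)=0$. All derivatives of $b$ are bounded, and $0\le Db\le C\delta^2$. To allow for a regularization, set $b_0=b$, and for $0\le\e\le\frac14$ set
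\[
b_\e(r,v)=(1-\chi(r/\e))\,b(v)\quad(\e>0),\qquad n_\e=b_\e-r\partial_rb_\e-(Db_\e)b_\e .
\]
Here $D$ acts on $v$. By \eqref{beta}, $n_0(v)=|v|^2v$ for $|v|\le\delta$. Also $D^2n_\e$ is bounded, and
\[
|Db_\e|+|Dn_\e|\le\eta:=C\delta^2 .
\]
We fix $\delta$ so that $\eta\le1/100$ and $\eta$ is small compared with the absolute constants met below.

Let $v_q=v_q^\e$ solve $rv_q'=b_\e(r,v_q)$ on $(0,1]$, with $v_q(1)=q$. Define
\[
s_q=\chi v_q,\qquad \G^\e_q=s_q/r,\qquad \G_q=\G_q^0 .
\]
Differentiating the equation, and using $0\le Db_\e\le\eta$, we get
\begin{equation}\label{flow}
r^2v_q''=-n_\e(r,v_q),\qquad r^\eta|q-\tilde q|\le|v_q(r)-v_{\tilde q}(r)|\le|q-\tilde q| .
\end{equation}
The modulus $|v_q|$ is nondecreasing in $r$. For $\e=0$, $q\ne0$ and small $r$, it is a dilate of $V$. Hence, for $|q|\le R$,
\begin{equation}\label{log}
|\G_q|+r|\nabla\G_q|\le C_R\,r^{-1}\big(\log(2/r)\big)^{-1/2}\one_{B_1}.
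\end{equation}
In particular there is $r_R\le\frac14$ such that $|s_q|\le\delta/2$ on $B_{r_R}$ whenever $|q|\le R$ and $\e\le r_R$.

By \eqref{flow} and Hardy's inequality, $\G^\e_q-\G^\e_{\tilde q}\notin H^1$ if $q\ne\tilde q$. So the decomposition $u=\phi+\G^\e_q$ is unique, and we use the notation $\|u\|_U$ for every $\e$.

\begin{remark}
Changing $\delta$ or $\chi$ reparametrizes $q$ and modifies $\G_q$ only away from the origin. Thus $H^1_U$ and \eqref{BC} depend only on $U$, and they are invariant under the scaling of \eqref{NLS}. Profiles which are not dilates of each other give different conditions. Indeed, if $d=V-\tilde V=O(r^{1+\gamma})$, then $|d''|\le o(1)|d|/r^2$, and two integrations give $d=0$ near $0$.
\end{remark}

\subsection{The renormalized energy}
Define
\begin{gather}
\mathcal D_\e u=\nabla u+\frac x{r^2}\Big(u-\frac{b_\e(r,ru)}r\Big),\qquad K_\e(u)=\|\mathcal D_\e u\|_{L^2}^2,\label{DK}\\
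P(x,u)=\tfrac14|u|^4-r^{-4}\big(\Gamma-\tfrac12|b|^2\big)(ru),\qquad P_\e=\chi(\e|u|)P,\notag\\
E_\e(u)=\tfrac12K_\e(u)-\int P_\e(x,u)\,dx .\notag
\end{gather}
We drop the index when $\e=0$. With $v=ru$, the radial component of $\mathcal Du$ is $(v_r-b(v)/r)/r$. Expanding its square and integrating by parts over $r>\rho$ shows that $E_0$ equals \eqref{ren}.

We have $\nabla_uP=|u|^2u-r^{-3}n_0(ru)$. So $P$ vanishes for $r|u|\le\delta$, and
\begin{equation}\label{P}
|D_u^kP_\e|\lesssim|u|^{4-k}\one_{r|u|\ge\delta}\quad(k\le2),\qquad |u|\one_{r|u|\ge\delta}\le2|\phi|+C_R\one_{B_1}.
\end{equation}
The second bound holds for $u=\phi+\G^\e_q$ with $|q|\le R$ and $\e\le r_R$. It also holds for convex combinations of such functions, even with different $\e$.

\begin{lemma}\label{lem-energy}
(i) $\|u\|_U^2\simeq M(u)+K_\e(u)$, uniformly in $\e$.

\noindent(ii) If $\|u\|_U,\|\tilde u\|_U\le R$ and $\e\le r_R$, then $|\int P_\e(x,u)-P_\e(x,\tilde u)\,dx|\le C_R\|u-\tilde u\|_{L^2}$.

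\noindent(iii) Let $u_n=\phi_n+\G^{\e_n}_{q_n}$, with $\|u_n\|_U$ bounded, $\e_n\to0$, and $u_n\to u$ in $L^2$. Then $u=\phi+\G_q\in H^1_U$, $q_n\to q$, $\phi_n\to\phi$ in $L^2$, and $E(u)\le\liminf E_{\e_n}(u_n)$. If $\e_n=0$ and $E(u_n)\to E(u)$, then $u_n\to u$ in $H^1_U$.

\noindent(iv) If $\phi_n\to\phi$ in $H^1$, $q_n\to q$ and $\e_n\to0$, then $E_{\e_n}(\phi_n+\G^{\e_n}_{q_n})\to E(\phi+\G_q)$.
\end{lemma}

\begin{proof}
On $B_{1/2}$ we have
\begin{equation}\label{Dphi}
\mathcal D_\e u=\frac{\nabla(r\phi)}r-\frac x{r^3}\big[b_\e(r,v_q+r\phi)-b_\e(r,v_q)\big].
\end{equation}
The last term is at most $\eta|\phi|/r$. Hardy's inequality on rays gives
\[
\|\phi/r\|_{L^2(B_{1/2})}\le2\|\nabla(r\phi)/r\|_{L^2(B_{1/2})}.
\]
So $\|\mathcal D_\e u\|_{L^2(B_{1/2})}\simeq\|\nabla\phi\|_{L^2(B_{1/2})}+\|\phi/r\|_{L^2(B_{1/2})}$. Outside $B_{1/4}$, the difference $\mathcal D_\e u-\nabla u$ is a Lipschitz function of $u$ vanishing at $u=0$. Finally $|q|\lesssim\|u-\phi\|_{L^2(B_{1/2})}$ by \eqref{flow}. This proves (i).

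Part (ii) follows from \eqref{P} and $H^1\subset L^6$.

In (iii), every subsequence has a further subsequence along which $q_n$ converges, and then $\G^{\e_n}_{q_n}$ converges in $L^2$. Uniqueness of the decomposition gives the convergence of $q_n$ and $\phi_n$. Next, $\mathcal D_{\e_n}u_n\rightharpoonup\mathcal Du$ in $L^2$. The potential terms converge, by the argument for (ii) and dominated convergence. This gives the inequality. If $\e_n=0$ and the energies converge, then $\mathcal Du_n\to\mathcal Du$ strongly. The brackets in \eqref{Dphi} for $u_n$ and $u$ differ by at most $\eta r|\phi_n-\phi|+O(|q_n-q|\,r|\phi|)$. So the argument for (i) gives $\phi_n\to\phi$ in $H^1$.

Part (iv) follows from \eqref{Dphi}, Hardy's inequality and dominated convergence.
\end{proof}

\subsection{Smoothing estimates}
All constants in this subsection are absolute. Let $\lambda\ge1$, and let $\hat f(\tau,x)$ be the Fourier transform in time. Put
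\[
\kappa=\sqrt{\tau-i\lambda}\quad(\operatorname{Re}\kappa>0),\qquad\ell=|\kappa|^{-1},\qquad m=\max(r,\ r^{1-\sigma}\ell^\sigma),
\]
\[
\|f\|_Y=\|m\hat f\|_{L^2(\R\times\R^3)},\qquad\|f\|_{Y'}=\|\hat f/m\|_{L^2(\R\times\R^3)} .
\]
Let $H^{\pm\nu}_\lambda(\R)$ have the Fourier weight $(\lambda^2+\tau^2)^{\pm\nu/2}$. Then
\begin{equation}\label{Y}
Y=r^{-1}L^2_{t,x}\cap r^{\sigma-1}L^2_xH^{-\nu}_\lambda,\qquad Y'=rL^2_{t,x}+r^{1-\sigma}L^2_xH^\nu_\lambda .
\end{equation}
For a function $a$ of time write $a^h=a(\cdot+h)-a$. On $I=[0,T]$ set
\[
[a]^2=\int_0^T\|a^h\|^2_{L^{1/\nu}(0,T-h)}\,h^{-1-2\nu}\,dh .
\]

\begin{lemma}\label{lem-mult}
If $a(t,x)$ takes values in real $2\times2$ matrices, multiplication by $\one_Ia$ has norm at most $C\sup_x(\|a(\cdot,x)\|_{L^\infty}+[a(\cdot,x)])$ on $Y$ and on $Y'$.
\end{lemma}

\begin{proof}
By \eqref{Y} and duality it suffices to bound $F=\one_Iaf$ in $\dot H^\nu(\R)$ for fixed $x$. We have
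\[
\|F\|_{\dot H^\nu}^2\simeq\int_0^T\|F^h\|^2_{L^2(0,T-h)}\frac{dh}{h^{1+2\nu}}+\int_I\frac{|F|^2\,dt}{\operatorname{dist}(t,\partial I)^{2\nu}} .
\]
For the first term use $|F^h|\le\|a\|_\infty|f^h|+|a^h||f|$ and $\dot H^\nu\subset L^{2/(1-2\nu)}$. For the second use Hardy's inequality, which holds because $\nu<1/2$.
\end{proof}

We need the endpoint Strichartz estimate in Lorentz form \cite[Theorem 10.1]{KT}. The free evolution maps $L^2$ data and $L^2_tL^{6/5,2}_x$ sources into $L^2_tL^{6,2}_x$. Since $1/r\in L^{3,\infty}$, it follows that
\begin{equation}\label{Str}
\|y\|_{L^2_tL^6_x}+\|y/r\|_{L^2_{t,x}}\le C\big(\|rf\|_{L^2_{t,x}}+\|g\|_{\mathcal M}\big)\quad\text{if }(i\partial_t+i\lambda+\Delta)y=f+g .
\end{equation}
Here $y\in L^2_{t,x}$, and $\mathcal M$ is the space of finite measures in time with values in $L^2_x$. The constant is independent of $\lambda$, because $e^{-\lambda|t|}$ is an average of the characters $e^{i\xi t}$.

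The next estimate is the main linear tool. It controls the singular part as soon as that part varies slowly with $\log r$.

\begin{prop}\label{prop-lin}
Let $\psi\in L^2_tH^1_x$ with $\psi/r^2\in Y$. Let $z=z(t,r)$ be supported in $r\le1$, with $z/r,\ z_r,\ rz_{rr}\in Y'$. If
\[
(i\partial_t+i\lambda)(\psi+z/r)+\Delta\psi=f+g\quad\text{in }\mathcal D'(\R\times\R^3),
\]
then
\[
\|\psi/r^2\|_Y+\|z/r\|_{Y'}+\|\psi\|_{L^2_tL^6_x}\le C\big(\|f\|_Y+\|g\|_{\mathcal M}+\|z_r\|_{Y'}+\|rz_{rr}\|_{Y'}\big).
\]
\end{prop}

\begin{proof}
\emph{Fixed frequency.} Fix $\tau$ and drop the hats. Norms are in $L^2(\R^3)$, and $\mathcal R=(-\Delta+\kappa^2)^{-1}$. We claim that
\begin{equation}\label{fixed}
\|m\psi/r^2\|+\|z/(rm)\|\le CA,
\end{equation}
where
\[
A=\|mf\|+\|mg\|_{L^2(B_{2\ell})}+\|\mathcal Rg/r\|+\|z'/m\|+\|rz''/m\| .
\]
All terms scale in the same way under $x=\ell x'$, so we may assume $\ell=1$.

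Let $\zeta=z(1)$. Hardy's inequalities on $(0,1)$ and on $(1,\infty)$ give $\|(z-\zeta)/(rm)\|\le C\|z'/m\|$. On $(0,1)$ this uses $\sigma>1/2$. Set
\[
\psi^\sharp=\psi+(1-\chi)\frac zr,\qquad \psi_*=\psi^\sharp-\zeta\,\frac{e^{-\kappa r}-\chi}r .
\]
A direct computation gives
\begin{equation}\label{sharp}
(-\Delta+\kappa^2)\psi^\sharp=-f-g-h(z),\qquad h(z)=\frac{\kappa^2\chi z+((1-\chi)z)''}r .
\end{equation}
The function $\psi_*\in H^1$ solves the same equation with $h(z-\zeta)$ in place of $h(z)$, and $\|mh(z-\zeta)\|\le CA$. The kernel of $\mathcal R$ is bounded in modulus by that of $(-\Delta)^{-1}$. So Hardy's inequality gives $\|\mathcal RF/r\|\le4\|rF\|$, and hence $\|\psi_*/r\|\le CA$.

The equation now yields $\|r^{1-\sigma}\Delta\psi_*\|_{L^2(B_2)}\le CA$. Since $r^{\sigma-1}L^2\subset H^{\sigma-1}$, interior regularity gives $\|\psi_*\|_{H^{1+\sigma}(B_1)}\le CA$. By the Sobolev and Hardy inequalities,
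\[
|\psi_*(0)|+\|r^{-1-\sigma}(\psi_*-\psi_*(0))\|_{L^2(B_{1/2})}\le CA .
\]
On $B_{1/2}$ we have $\psi=\psi_*+\zeta(e^{-\kappa r}-1)/r$. By hypothesis $r^{-1-\sigma}\psi$ is square integrable there, whereas $r^{-1-\sigma}$ is not. This forces $\psi_*(0)=\kappa\zeta$, so $|\zeta|\le CA$.

The bound for $z$ in \eqref{fixed} follows. So does the bound for $\psi$ on $B_{1/2}$, where $\psi=\psi_*-\psi_*(0)+O(|\zeta|r)$. Outside $B_{1/2}$ it follows from the bounds for $\psi_*$, $\zeta$ and $z$.

\emph{Integration in $\tau$.} By \eqref{Str}, $\|\mathcal R\hat g/r\|_{L^2_{\tau,x}}\le C\|g\|_{\mathcal M}$. For the other term containing $g$, Minkowski's inequality reduces us to $g=\delta_{t=t_0}\otimes g_0$. In that case
\[
\int\|mg_0\|^2_{L^2(B_{2\ell})}d\tau\le C\int|g_0|^2r^{2-2\sigma}\int_{|\tau|<4r^{-2}}|\tau|^{-\sigma}\,d\tau\,dx\le C\|g_0\|_{L^2}^2 .
\]
This proves the first two bounds.

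\emph{The $L^2_tL^6_x$ norm.} Define $\psi^\sharp$ and $h(z)$ at each frequency with the cut-off $\chi(r/\ell)$. Pointwise,
\[
r|h(\hat z)|+|\nabla(\hat\psi^\sharp-\hat\psi)|\le Cm^{-1}\big(|\hat z|/r+|\hat z_r|+r|\hat z_{rr}|\big).
\]
So $\psi^\sharp$ is controlled by \eqref{sharp} and \eqref{Str}. The difference $\psi^\sharp-\psi$ is controlled in $L^2_t\dot H^1_x\subset L^2_tL^6_x$ by Plancherel's theorem.
\end{proof}

\section{LWP theory}

We treat \eqref{NLS} together with its regularizations
\begin{equation}\label{NLSe}
i\partial_tu+\Delta u+r^{-3}n_\e(r,ru)+\nabla_uP_\e(x,u)=0,\qquad x\ne0 .
\end{equation}
For $\e=0$ this is the equation in \eqref{NLS}. Let $0\le\e\le r_R$ and $I=[0,T]$ with $T\le1$. An \emph{$R$-solution} is a distributional solution $u=\phi+\G^\e_q\in C(I;L^2)$ of \eqref{NLSe} which satisfies \eqref{BC} on $I$ and $\sup_I\|u\|_U\le R$. We write
\[
\mathcal A(u)=\|\phi\|_{L^2(I;C^\gamma)} .
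\]
By \eqref{flow}, equation \eqref{NLSe} reads
\begin{gather}
i\partial_tu+\Delta\phi+\N=0,\label{eqphi}\\
\N=r^{-3}\big[n_\e(r,s_q+r\phi)-n_\e(r,s_q)\big]+\nabla_uP_\e(x,u)+\varrho_q .\notag
\end{gather}
Here $\varrho_q=s_q''/r+r^{-3}n_\e(r,s_q)$ is supported in $\frac12\le r\le1$ and is uniformly Lipschitz in $q$. By \eqref{P},
\begin{equation}\label{N}
|\N|\le\eta|\phi|/r^2+C_R(|\phi|^3+\one_{B_1}).
\end{equation}
Thus $\N$ is bounded in $H^{-1}$. Since $C_c^\infty(\R^3\setminus\{0\})$ is dense in $H^1$, equation \eqref{eqphi} holds in $H^{-1}(\R^3)$, and $\|\partial_tu\|_{H^{-1}}\le C_R$.

\begin{lemma}\label{lem-time}
An $R$-solution satisfies
\[
\|u^h\|_{L^\infty_tL^2_x}\le C_Rh^{(1-\eta)/2},\qquad \|q^h\|_{L^2(0,T-h)}\le C_R(1+\mathcal A(u))\,h^{(1+\gamma-\eta)/2}.
\]
\end{lemma}

\begin{proof}
Let $l=\sqrt h/4$ and $\vartheta=l^{-2}\vartheta_0(r/l)$, with $0\le\vartheta_0\in C_c^\infty(1,2)$ fixed and nonzero. On $[l,2l]$, the difference of two functions $v_q$ varies by at most the fraction $2^\eta-1$ of its initial size. So \eqref{flow} gives
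\[
l^\eta|q^h(t)|\lesssim\Big|\int u^h(t)\vartheta\,dx\Big|+\int(|\phi(t+h)|+|\phi(t)|)\vartheta\,dx .
\]
Put $k(t)=\min(Rl^{1/2},\,l^{1+\gamma}\|\phi(t)\|_{C^\gamma})$. By $H^1\subset L^6$ and \eqref{BC}, the integral of $l^{-2}|\phi|$ over $B_{2l}$ is $O(k)$. By \eqref{eqphi} and \eqref{N},
\[
\Big|\frac d{dt}\int u\vartheta\,dx\Big|\lesssim l^{-2}k+C_Rl^{-1/2}.
\]
The second expression in $k$ gives the bound for $\|q^h\|_{L^2}$. The first gives $|q^h|\le C_Rl^{1/2-\eta}$.

The part of $u^h$ with spatial frequencies at most $1/l$ has $L^2$ norm at most $C_Rh/l$. The remaining part of $\phi^h$ is $O(Rl)$. The difference $F$ of the singular parts obeys $|F|+r|\nabla F|\lesssim|q^h|/r$. Splitting $F$ with $\chi(r/l)$ shows that its high frequencies are $O(l^{1/2}|q^h|)$ in $L^2$. Adding the three bounds proves the first estimate.
\end{proof}

\begin{prop}\label{prop-stab}
For each $R$ there are $A_R,T_R\in(0,1]$ with the following property. Let $u,\tilde u$ be $R$-solutions, for the same $\e$, on $[0,T]$. Assume $T\le T_R$ and $\mathcal A(u),\mathcal A(\tilde u)\le A_R$. Set $w=u-\tilde u$, $\psi=\phi-\tilde\phi$ and $p=q-\tilde q$. Then for all $\lambda\ge1$,
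\[
\|e^{-\lambda t}\psi\|_{L^2_tL^6_x}+\|e^{-\lambda t}p\|_{L^2_t}\le C\big(\|w(0)\|_{L^2}+e^{-\lambda T}\|w(T)\|_{L^2}\big).
\]
\end{prop}

\begin{proof}
Let $z=s_q-s_{\tilde q}$, so that $w=\psi+z/r$. Let $e=\one_Ie^{-\lambda t}$, and
\[
Z=\|e\psi/r^2\|_Y+\|ez/r\|_{Y'}+\|e\psi\|_{L^2_tL^6_x}.
\]
Since $2\gamma-2\sigma>-1$, condition \eqref{BC} gives
\begin{equation}\label{wh}
\|r^{-1-\sigma}\phi(t)\|_{L^2(B_1)}\le C\|\phi(t)\|_{C^\gamma}.
\end{equation}
By Lemma \ref{lem-time}, $ez$, $erz_r$ and $er^2z_{rr}$ belong to $H^\nu(\R)$ uniformly in $r$. So $Z$ is finite by \eqref{Y}, and Proposition \ref{prop-lin} applies to
\[
(i\partial_t+i\lambda)(ew)+\Delta(e\psi)=-e(\N-\tilde\N)+iw(0)\delta_{t=0}-ie^{-\lambda T}w(T)\delta_{t=T}.
\]

\emph{Step 1: the charge.} By \eqref{Y}, $ez=z_1+z_2$ with
\[
\int_0^1\big(r^{2\sigma-2}\|z_1(r)\|^2_{H^\nu}+r^{-2}\|z_2(r)\|_{L^2}^2\big)dr\le CZ^2 .
\]
For each $\rho\le\frac14$ choose $r\in(\rho,2\rho)$ with $\|z_1(r)\|_{H^\nu}\le C\rho^{1/2-\sigma}Z$ and $\|z_2(r)\|_{L^2}\le C\rho^{1/2}Z$. By \eqref{flow}, $|ep|\le\rho^{-\eta}(|z_1(r)|+|z_2(r)|)$. Use $H^\nu\subset L^{32/7}$ and Chebyshev's inequality with $\rho=y^{-2}$. For $y\ge2$ we get
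\[
|\{t:|ep|>yZ\}|\le Cy^{-4+10\eta}.
\]
Since $1/\nu=32/9<4-10\eta$ and $T\le1$, it follows that
\begin{equation}\label{p}
\|ep\|_{L^{1/\nu}}\le CZ,\qquad\|ep\|_{L^2}\le CT^{1/2-\nu}Z .
\end{equation}

\emph{Step 2: the critical terms.} Interpolating Lemma \ref{lem-time} with $|q|\le R$ gives $\|q^h\|_{L^{1/\nu}}\le C_Rh^{\nu(1+\gamma-\eta)}$. Hence $[q]+[\tilde q]\le C_RT^c$. Consider a matrix which is bounded by $\eta$ and is Lipschitz in $(q(t),\tilde q(t))$, uniformly in $x$. By Lemma \ref{lem-mult}, it acts on $Y$ and $Y'$ with norm at most $C\eta+C_RT^c$.

For $r\le\frac12$ we have $rz_r=a_1z$ and $r^2z_{rr}=-a_2z$. Here $a_1$ and $a_2$ are the averages of $Db_\e$ and $Dn_\e$ over the segment $[v_{\tilde q},v_q]$, so they are matrices of this kind. For $r\ge\frac12$ both derivatives are $O(|p|)$. With $a=Dn_\e(r,s_q)$, we conclude from \eqref{p} that
\[
\|ez_r\|_{Y'}+\|erz_{rr}\|_{Y'}+\|ea\psi/r^2\|_Y\le(C\eta+C_RT^c)Z .
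\]

\emph{Step 3: the remaining terms.} Let $\Phi=|\phi|+|\tilde\phi|$. Taylor's formula and \eqref{P} give $\N-\tilde\N=a\psi/r^2+f_1+f_2$, where
\[
|f_1|\lesssim|p|\,\Phi\, r^{-2}\one_{B_1},\qquad|f_2|\le C_R\Big(\frac{\Phi|\psi|}r+(\Phi^2+\one_{B_1})\Big(|\psi|+\frac{|p|}r\one_{B_1}\Big)\Big).
\]
By Hardy's inequality and \eqref{p}, $\|ref_1\|_{L^2_{t,x}}\le C_RT^cZ$. Let $1/s=1/2+\nu$, so that $L^s_tL^2_x\subset L^2_xH^{-\nu}_\lambda$. By \eqref{wh} and \eqref{p},
\[
\|r^{1-\sigma}ef_1\|_{L^s_tL^2_x}\lesssim\|ep\|_{L^{1/\nu}}A_R\lesssim A_RZ .
\]
This bounds $ef_1$ in $Y$. Next,
\[
\|f_2\|_{L^2_x}\le C_R\big(\|\Phi\|_{L^\infty}\|\psi/r\|_{L^2}+\|\psi\|_{L^6}+(1+\|\Phi\|_{L^\infty})|p|\big).
\]
Since $\|e\psi/r\|_{L^2_{t,x}}\le CZ$, we get $\|ef_2\|_{L^1_tL^2_x}\le C_R(A_R+T^c)Z$.

Proposition \ref{prop-lin} now gives
\[
Z\le C\big(\|w(0)\|_{L^2}+e^{-\lambda T}\|w(T)\|_{L^2}\big)+\big(C\eta+C_R(A_R+T^c)\big)Z .
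\]
The last term is absorbed when $A_R$ and $T_R$ are small. Together with \eqref{p}, this proves the claim.
\end{proof}

We now use time translations to improve the bound on $\mathcal A(u)$.

\begin{prop}\label{prop-ap}
If $u$ is an $R$-solution on $[0,T]$, with $T\le T_R$ and $\mathcal A(u)\le A_R$, then $\mathcal A(u)\le C_RT^c$.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop-stab}, with $\lambda=1$, to $u(\cdot+h)$ and $u$ on $[0,T-h]$. By Lemma \ref{lem-time},
\begin{equation}\label{diff}
\|\phi^h\|_{L^2(0,T-h;L^6)}+\|q^h\|_{L^2(0,T-h)}\le C_Rh^{(1-\eta)/2}.
\end{equation}
Let $\Pi_j$, $j\ge0$, be the inhomogeneous Littlewood--Paley projections in $x$. Then $\|\phi\|_{C^\gamma}\simeq\sup_j2^{\gamma j}\|\Pi_j\phi\|_{L^\infty}$. Set $h=2^{-3j/2}$.

If $h>T/2$, Bernstein's inequality gives $2^{\gamma j}\|\Pi_j\phi\|_{L^\infty}\le CRT^{-5/12}$. These indices contribute at most $CRT^{1/12}$ to $\mathcal A(u)$.

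If $h\le T/2$ and $t\le T/2$, average \eqref{eqphi} over $[t,t+h]$. Denoting averages by brackets, we have
\[
-\Delta\langle\phi\rangle=iu^h/h+\langle\N\rangle .
\]
We use three bounds:
\[
|u^h|\le|\phi^h|+|q^h|/r,\qquad |\N|\le\eta r^{\gamma-2}\|\phi\|_{C^\gamma}+C_R(|\phi|^3+1),
\]
and $\|\Pi_j\Delta^{-1}F\|_{L^\infty}\le C_a2^{(a-2)j}$ if $|F|\le r^{-a}$ with $0\le a<3$. They give
\begin{align*}
\|\Pi_j\phi(t)\|_{L^\infty}\le{}&C2^{j/2}\frac1h\int_0^h\|\phi^{h'}(t)\|_{L^6}dh'+C\frac{2^{-j}}h\big(\|\phi^h(t)\|_{L^6}+|q^h(t)|\big)\\
&+C_R2^{-j/2}+C\eta2^{-\gamma j}\big\langle\|\phi\|_{C^\gamma}\big\rangle .
\end{align*}
For $t\ge T/2$ we average over $[t-h,t]$ instead.

Multiply by $2^{\gamma j}$. By \eqref{diff}, the first three terms have $L^2_t$ norm at most $C_R2^{-j/8+3\eta j/4}$. Their sum over the indices with $h\le T/2$ is at most $C_RT^c$. The last term is bounded, uniformly in $j$, by $C\eta$ times the Hardy--Littlewood maximal function of $\one_I\|\phi\|_{C^\gamma}$. Hence $\mathcal A(u)\le C_RT^c+C\eta\mathcal A(u)$, and we absorb the last term.
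\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lwp}]
The problem is invariant under $u(t)\mapsto\bar u(-t)$, so we work forward in time.

\emph{Uniqueness.} Two $R$-solutions with the same datum satisfy the hypotheses of Proposition \ref{prop-stab} on a short interval. Letting $\lambda\to\infty$ shows that they coincide there, and we iterate.

\emph{The regularized problem.} Let $\e>0$, and let $H_0$ be the linear point interaction \eqref{lin} with $\alpha=0$. The function $v_q^\e$ is constant near $r=0$, and $q\mapsto v_q^\e(0)$ is a diffeomorphism of $\C$. Hence
\[
D(H_0)=\{\phi+\G^\e_q:\ \phi\in H^2,\ \phi(0)=0,\ q\in\C\}.
\]
The nonlinear terms in \eqref{NLSe} are globally Lipschitz on $L^2$. Replace $\Delta$ by $-H_0$. Then data in $D(H_0)$ give global solutions in $C(\R;D(H_0))\cap C^1(\R;L^2)$, by \cite[Section 4.3]{CH}. Expanding the square in $K_\e$ shows that the nonlinearity is the $L^2$ gradient of $\frac12\langle H_0u,u\rangle-E_\e(u)$. It is also gauge covariant. So $M$ and $E_\e$ are conserved.

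\emph{Uniform bounds.} Let $u_0=\phi_0+\G_{q_0}$ with $\|u_0\|_U<R_0$. Choose $\phi_0^\e\in C_c^\infty(\R^3\setminus\{0\})$ converging to $\phi_0$ in $H^1$. Let $u^\e$ be the solution with datum $\phi_0^\e+\G^\e_{q_0}$.

By Lemma \ref{lem-energy}(i) there is $R=R(R_0)$ such that $K_\e(u^\e(t))\le K_\e(u^\e(0))+1$ implies $\|u^\e(t)\|_U\le R/2$. Take $\e\le r_R$. As long as $\|u^\e\|_U\le R$, conservation of energy and Lemmas \ref{lem-energy}(ii) and \ref{lem-time} give
\[
K_\e(u^\e(t))-K_\e(u^\e(0))\le C_R\|u^\e(t)-u^\e(0)\|_{L^2}\le C_Rt^{(1-\eta)/2}.
\]
So $u^\e$ is an $R$-solution on an interval $[0,T]$, with $T$ depending only on $R_0$. The norm $\|\phi^\e\|_{L^2(0,t;C^\gamma)}$ is continuous in $t$. After decreasing $T$, Proposition \ref{prop-ap} and a continuity argument give $\mathcal A(u^\e)\le A_R$.

\emph{Passage to the limit.} The $u^\e$ are equicontinuous in $L^2$ by Lemma \ref{lem-time}. For $L\ge2$, the mass flux identity away from the origin gives
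\[
\Big|\frac d{dt}\int(1-\chi(r/L))|u^\e|^2dx\Big|\le C_R/L .
\]
By the theorems of Rellich and Arzel\`a--Ascoli, $u^\e\to u$ in $C([0,T];L^2)$ along a sequence $\e\to0$. Away from the origin the convergence also holds in $L^3_{\rm loc}$, so $u$ solves \eqref{NLS}.

By Lemma \ref{lem-energy}(iii), $\phi^\e(t)\to\phi(t)$ in $L^2$ for every $t$. By Fatou's lemma, for a.e. $t$ a subsequence is bounded in $C^\gamma$, and hence converges locally uniformly. This gives \eqref{BC} and $\mathcal A(u)\le A_R$. Thus $u$ is an $R$-solution with constant mass. By Lemma \ref{lem-energy}(iii) and (iv), $E(u(t))\le E(u_0)$.

\emph{Proof of (i)--(iii).} Repeat the construction backward from $u(t)$. Uniqueness gives the opposite inequality on a short interval, whose length depends only on $R$. So $E$ is conserved, and Lemma \ref{lem-energy}(iii) gives $u\in C([0,T];H^1_U)$. The existence time depends only on $R_0$. This yields the maximal solution and the blow-up alternative.

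\emph{Proof of (iv).} On $[0,T]$ the solutions $u^n$ satisfy the uniform bounds above. The same compactness argument and uniqueness give $u^n\to u$ in $C([0,T];L^2)$. If $t_n\to t$, then $E(u^n(t_n))=E(u_0^n)\to E(u(t))$. So $u^n(t_n)\to u(t)$ in $H^1_U$, by Lemma \ref{lem-energy}(iii). This is uniform convergence on $[0,T]$. Finitely many steps cover $I$.

\emph{Proof of (v).} While $\|u\|_U\le\delta/2$ we have $|s_q|\le\delta/2$ everywhere, so $|P|\lesssim|\phi|^4$. Then $X=M+K$ satisfies $X(t)-X(0)\lesssim X(0)^2+X(t)^2$. For small data, $X$ stays small by continuity, and (iii) applies.
\end{proof}

\section{Non-uniqueness}

\begin{proof}[Proof of Theorem \ref{thm-nonuniq}]
Fix a profile. For $x_0\in\R^3$, let $u_{x_0}$ be the solution with datum $u_0$ and with the point interaction placed at $x_0$. These solutions exist on a common interval $[0,T]$. If $\|u_0\|_{L^2}\|\nabla u_0\|_{L^2}$ is small, they are global by scaling and Theorem \ref{thm-lwp}(v). To check their properties we take $x_0=0$.

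By \eqref{log}, $\G_q\in L^3$, and $r^2|\nabla\G_q|\to0$ as $r\to0$. So $\Delta\G_q=s_q''/r\in L^1$ holds in $\mathcal D'(\R^3)$, without a Dirac mass. Since $\N=|u|^2u+s_q''/r$, equation \eqref{eqphi} is the usual NLS on all of $\R^3$.

Splitting $\G_q$ with $\chi(2^jr)$ and using \eqref{log}, we get
\[
2^{j/2}\|\Pi_j\G_q\|_{L^2}\le C_R(1+j)^{-1/2}.
\]
By dominated convergence, $q\mapsto\G_q$ is continuous into $L^3\cap B^{1/2}_{2,\rho}$ for $\rho>2$. This gives the stated regularity.

The current $\im(\bar u\nabla u)=\im(\bar u\,\mathcal Du)$ is bounded in $L^1$. The continuity equation holds for test functions which vanish near the origin. By conservation of mass, it holds for those which are constant near the origin. A general test function $\vartheta$ is approximated by $\vartheta(0)+(1-\chi(r/l))(\vartheta-\vartheta(0))$, with bounded gradients, as $l\to0$.

It remains to see that the solutions are distinct. Let $\mathcal Z$ be the set of $x_0$ for which the charge of $u_{x_0}$ vanishes on $[0,T]$. By uniqueness in $C_tH^1$ \cite{Kato}, all $u_{x_0}$ with $x_0\in\mathcal Z$ equal one function $S\in L^2_tC^\gamma$. By \eqref{BC}, $\mathcal Z$ lies in the closed set where $\int_0^T|S(t,x)|^2dt=0$. By Fubini's theorem and continuity in $L^2$, $u_0=0$ a.e. on that set. Since $u_0\ne0$, the complement of $\mathcal Z$ has positive measure.

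For $x_0\notin\mathcal Z$, there is a time at which $u_{x_0}$ fails to be in $H^1$ near $x_0$, and near no other point. Hence these solutions are pairwise distinct.
\end{proof}

\section{Blow-up}

We look for $u=(-t)^{i\mu}W(y)/r$ with $y=r/\sqrt{-t}$. The equation becomes
\begin{equation}\label{W}
W''+\tfrac i2yW'+\mu W+y^{-2}|W|^2W=0 .
\end{equation}
We take $\mu=\theta c^2$ with $\theta\in[-1,0]$. We solve inward from infinity, and choose $\theta$ so that no mass flows through the origin.

\begin{proof}[Proof of Theorem \ref{thm-blowup}]
\emph{Step 1: the region $y\ge1$.} Write $W=cy^{2i\mu}w$. Put $\Theta=y^2/4+4\mu\log y$ and $F(w)=(c^2|w|^2-2i\mu-4\mu^2)w$. Then \eqref{W} follows from
\[
w'(y)=e^{-i\Theta(y)}\int_y^\infty e^{i\Theta(s)}F(w(s))\frac{ds}{s^2},\qquad w(\infty)=1 .
\]
Integrate by parts once, using $\Theta'\ge y/4$. For small $c$, this shows that the problem is a contraction on a ball for the norm $\sup_{y\ge1}(|w|+y^3|w'|)$. The solution is continuous in $\theta$. It satisfies $w=1+O(c^2y^{-2})$ and $W'=O(c^3/y)$.

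\emph{Step 2: the region $y\le1$.} Let $s=\log(1/y)$ and $\mathcal H=|W_s|^2/2+|W|^4/4$. Then
\[
\mathcal H_s=-|W_s|^2-\mu y^2\operatorname{Re}(\overline WW_s)\le c^4y^4\sqrt{\mathcal H}.
\]
So the solution extends to $(0,1]$, with $|W|\le Cc$. The function $\xi=yW'/W$ solves
\[
\xi_s=-\xi+\xi^2+\tfrac i2y^2\xi+\mu y^2+|W|^2,\qquad\xi|_{s=0}=O(c^2).
\]
Hence $|\xi|\le Cc^2$. It follows that $|W'|\le Cc^3/y$, and that $|W|\ge\frac c2y^{Cc^2}$ on $(0,1]$.

\emph{Step 3: the flux.} Let $J=\im(\overline WW')$. By \eqref{W}, $J'=-\frac y2\operatorname{Re}(\overline WW')=O(c^4)$ on $(0,1]$. So $J(0^+)$ exists, is continuous in $\theta$, and equals $J(y)+O(c^4y)$.

As $c\to0$, we have $W/c\to1$ locally uniformly. Moreover $c^{-3}W'$ converges locally uniformly to the unique solution of $g'+\frac i2yg=-\theta-y^{-2}$ which vanishes at infinity. This solution is
\[
g(y)=\frac1y+\Big(\theta+\frac i2\Big)e^{-iy^2/4}\int_y^\infty e^{is^2/4}ds .
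\]
Since $\int_0^\infty e^{is^2/4}ds=\sqrt\pi\,e^{i\pi/4}$, we obtain
\[
c^{-4}J(0^+)\to\sqrt{\pi/2}\,\big(\theta+\tfrac12\big).
\]
The limit has opposite signs at $\theta=-1$ and $\theta=0$. So for small $c$ we can choose $\theta\in(-1,0)$ with $J(0^+)=0$.

\emph{Step 4: the profile.} Solve
\[
d(y)=-\int_0^y(y-s)\Big[\tfrac i2sW'+\mu W+\frac{|W|^2W-|W-d|^2(W-d)}{s^2}\Big]ds
\]
in the ball $\sup_{y\le1}y^{-3/2}|d|\le c$. The map is a contraction there, with constant $O(c^2)$, and $d'=O(y^{1/2})$.

The function $W_0=W-d$ solves $y^2W_0''+|W_0|^2W_0=0$. The constant $\im(\overline W_0W_0')$ equals $J(0^+)=0$. By Step 2, $W_0$ does not vanish near $0$, and $W_0/y$ is unbounded. Hence $W_0=e^{i\alpha}yU(y)$ near $0$, for a real $\alpha$ and a profile $U$.

Set $Q=W/y$. Near the origin, $Q-e^{i\alpha}U=d/y$ is $O(y^{1/2})$, with derivative $O(y^{-1/2})$. At infinity, $Q=O(y^{-1})$ and $Q'=O(y^{-2})$. So $u(t)=\phi+\G_q$ with $\phi\in\dot H^1\cap C^{1/2}$ and $\phi(0)=0$, locally uniformly in $t<0$.

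The limit of $u$ as $t\nearrow0$ follows from Step 1, and the law for $K(u(t))$ follows from scaling. Finally $K_0=K(Q)>0$. Indeed, $\mathcal DQ=0$ would force $W$ to have constant phase, whereas $\mu\ne0$.
\end{proof}

\end{document}
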